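\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry,palatino,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mydef}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\RD}{\mathbb{R}^d}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\Hess}{\mathbf{Hess}}
\newcommand{\id}{\mathbf{id}}

\title[Concentration for bridges]{Concentration of measure for bridges by a change of drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Conforti's sharp concentration inequality for the marginals of the bridge of a gradient diffusion. It rests on two facts: the Girsanov weight of a shifted bridge is, path by path, a strongly log-concave function of the shift, and a suitable shift makes this weight nearly constant. Only textbook It\^o calculus is quoted. No theorem on log-concave measures, functional inequality or variational formula is assumed, and the potential is neither discretized nor truncated.
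\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about how far a diffusion pinned at times $0$ and $1$ can spread in between. For gradient diffusions, Conforti \cite[Th.~2.1]{Con} answered this with a comparison theorem. If a certain function $\scrU$ built from the potential is uniformly convex, then every marginal of every bridge satisfies the same Gaussian concentration inequality as the corresponding marginal of an Ornstein--Uhlenbeck bridge. The gradient of $\scrU$ is the \emph{reciprocal characteristic} of Krener \cite{Kre}. We prove this theorem directly from It\^o calculus. The results of \cite{Con} on random walks are independent of it and are not discussed.

\subsection*{Earlier proofs}
The proof in \cite{Con} identifies the density of the bridge through an integration by parts formula on path space. It then discretizes time and applies a theorem of Brascamp and Lieb \cite[Th.~4.3]{BrL} to show that the marginals are strongly log-concave. It ends by quoting the concentration theorem for such measures from \cite[Ch.~2]{Led}. A second proof, by Conforti and von Renesse \cite{CvR}, goes through a logarithmic Sobolev inequality on path space, stated for bridges from $0$ to $0$.

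One could also start from a Pr\'ekopa--Leindler type theorem on Wiener space. Such theorems have been obtained by reduction to finite dimension \cite{FU}. They have also been obtained, following Borell \cite{Bor}, from the variational formula of Bou\'e and Dupuis \cite{BD} or its entropic form, see \cite{Leh}, \cite{Har}, \cite{Hart}. On this second route the variational formula has to be proved first. Even in the general form of \cite{HW}, it asks for $\int_0^1\scrU(s,X_s)ds$ to be integrable under the Brownian bridge. Convexity does not guarantee this, so a truncation is needed as well.

\subsection*{Changing the drift}
By Girsanov's theorem, an expectation under the bridge is unchanged if we add an adapted drift $u$ to the underlying Brownian motion and compensate with a weight. Together with the density of the bridge, this weight has the form $e^{-S(u)}$. The stochastic integral in $S(u)$ is linear in $u$, so $S$ is strongly convex \emph{for each Brownian path}. Moreover, $u$ can be chosen to make the weighted integrand nearly constant. Hence an inequality between integrands turns into one between expectations by Fatou's lemma alone.

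The ingredients have known sources. Taking a convex combination of two good drifts is Borell's idea \cite{Bor}. Drifts that make the integrand constant are the zero-variance drifts of importance sampling, see e.g.\ \cite{HSWZ}. Lemma \ref{flat}, which provides them, is a form of a density theorem of Feyel, \"Ust\"unel and Zakai \cite[Th.~3.3]{FUZ}, and we prove it with the recursion for step drifts used in \cite{BD} and \cite{Har}. The final choice of test functions is Maurey's \cite{Mau}, with the unequal weights of Bobkov and Ledoux \cite{BoL}. Our simplification is to keep the stochastic integral in the exponent instead of averaging it out. This removes relative entropy, the variational formula and their integrability conditions from the argument.

\subsubsection*{Organization of the paper}
Section \ref{sec:statement} states the theorem and Section \ref{sec:proof} proves it. The Appendix lists the standard facts of It\^o calculus that are used.

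\subsubsection*{General notation}
The canonical process on $C([0,1];\RD)$ is $X$. We write $\bbW^x$ for the law of Brownian motion started at $x$, and $\bbW^{xy}$ for that of the Brownian bridge from $x$ to $y$. The space $\Omega_0$ of continuous paths started at $0$ carries the Wiener measure. Its identity map $B$ is a Brownian motion, and $\bbE$ without subscript is expectation on $\Omega_0$. The Euclidean norm is $\|\cdot\|$, and $\mu(g)$ stands for $\int g\,d\mu$.

\section{Concentration for the marginals of a bridge}\label{sec:statement}

\subsubsection*{Preliminaries}
Let $U:[0,1]\times\RD\to\R$ be smooth, and let $\bbP^x$ be the law of the solution of
\begin{equation}\label{sde}
dX_s=-\nabla U(s,X_s)\,ds+dB_s,\qquad X_0=x .
\end{equation}
We assume only that the solution does not explode, which is what the growth conditions in \cite{Con} are there to ensure. The bridge $\bbP^{xy}$ is the version of $\bbP^x(\,\cdot\,|X_1=y)$ that is weakly continuous in $y$, as in \cite{CU}. It is exhibited at \eqref{bridge} below. Its marginal at time $t$ is denoted $\bbP^{xy}_t$. We set
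\[
\scrU:=\tfrac12\|\nabla U\|^2-\partial_sU-\tfrac12\Delta U .
\]

\subsubsection*{The comparison theorem}
For $\alpha>0$ and $0<t<1$ define
\[
\gamma_\alpha(t):=\alpha\coth(\alpha t)+\alpha\coth(\alpha(1-t))
=\frac{2\alpha(1-e^{-2\alpha})}{(1-e^{-2\alpha t})(1-e^{-2\alpha(1-t)})},
\]
and put $\gamma_\alpha(0)=\gamma_\alpha(1)=+\infty$.

\begin{theorem}[Conforti]\label{main}
Suppose that for some $\alpha>0$
\begin{equation}\label{hyp}
\Hess(\scrU)(s,z)\ge\alpha^2\,\id\qquad\text{for all } s\in[0,1],\ z\in\RD .
\end{equation}
Then for all $x,y\in\RD$, $t\in[0,1]$, $R>0$ and every $1$-Lipschitz $f:\RD\to\R$,
\[
\bbP^{xy}\Big(f(X_t)\ge\bbE_{\bbP^{xy}}(f(X_t))+R\Big)\le\exp\Big(-\tfrac12\gamma_\alpha(t)R^2\Big).
\]
\end{theorem}

\begin{remark}[Normalization and sharpness]
In the February 2016 version of \cite{Con} the hypothesis is printed with $\alpha^2/2$ in place of $\alpha^2$. This is a misprint. The proof there uses the convexity of $\scrU-\frac{\alpha^2}{2}\|z\|^2$, which is \eqref{hyp}, and \cite{CvR} states the condition as we do.

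With the printed constant the statement would be false. Indeed, for $U=\frac\beta2\|z\|^2$ one has $\Hess(\scrU)=\beta^2\,\id$, and $\bbP^{xy}_t$ is Gaussian with covariance $\gamma_\beta(t)^{-1}\id$. A coordinate therefore has tail $\exp(-\frac12\gamma_\beta(t)R^2+o(R^2))$. Since $\gamma_\beta(t)$ is strictly increasing in $\beta$, the choice $\beta=\alpha/\sqrt2$ is a counterexample. The same example shows that Theorem \ref{main} gives the best possible rate under either hypothesis: $\gamma_\alpha$ under \eqref{hyp}, and $\gamma_{\alpha/\sqrt2}$ under the printed one.
\end{remark}

The proof in \cite{Con} passes through the following statement. We do not need it for Theorem \ref{main}, but the same argument yields it.

\begin{proposition}\label{logconc}
Assume \eqref{hyp} and let $0<t<1$. Then $\bbP^{xy}_t$ has a positive continuous density $p$, and $z\mapsto\log p(z)+\frac12\gamma_\alpha(t)\|z\|^2$ is concave.
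\end{proposition}

\section{Proof of the main result}\label{sec:proof}

For $t\in\{0,1\}$ the variable $X_t$ is deterministic and there is nothing to prove. From now on we assume \eqref{hyp}, fix $x,y$ and $0<t<1$, and write $\gamma=\gamma_\alpha(t)$ and $\mu=\bbP^{xy}_t$.

\subsubsection*{Preliminaries}
We first recall the known expression for the density of the bridge, see \cite{LK} and \cite{CvR}. Theorem \ref{girsanov}(ii) and It\^o's formula for $U(s,X_s)$ give
\[
\frac{d\bbP^x}{d\bbW^x}=\exp\Big(U(0,x)-U(1,X_1)-\int_0^1\scrU(s,X_s)\,ds\Big).
\]
Conditioning on $X_1=y$ makes the first two terms constant. Hence, for almost every $y$,
\begin{equation}\label{bridge}
d\bbP^{xy}=\frac1Z\exp\Big(-\int_0^1\scrU(s,X_s)\,ds\Big)\,d\bbW^{xy},
\end{equation}
where $Z$ is a normalizing constant. Here $\bbW^{xy}$ is the law of $\xi(B)$, with $\xi$ the affine map
\[
\xi_s(\omega):=(1-s)x+sy+\omega_s-s\omega_1,\qquad \omega\in\Omega_0 .
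\]
By \eqref{hyp}, $\scrU$ is bounded below, so the exponential in \eqref{bridge} is a bounded continuous function of the path. The right-hand side is thus weakly continuous in $y$, and \eqref{bridge} holds for every $y$. It also follows that $\mu$ is at most a multiple of a Gaussian measure, so Lipschitz functions have all exponential moments under $\mu$.

\begin{mydef}
A \emph{simple drift} is a map $u:\Omega_0\to\Omega_0$ such that $u(\omega)$ is piecewise linear with derivative
\[
\dot u_s(\omega)=\sum_{k=0}^{m-1}a_k(\omega)\mathbf 1_{(s_k,s_{k+1}]}(s).
\]
Here $0=s_0<\dots<s_m=1$ are fixed, and $a_k$ is a bounded Borel $\RD$-valued function of $\omega|_{[0,s_k]}$.
\end{mydef}

Simple drifts form a vector space. Their stochastic integrals are finite sums, defined for every path. Writing $u$ for $u(B)$, we set
\[
A(u):=\int_0^1\dot u_s\cdot dB_s+\frac12\int_0^1\|\dot u_s\|^2ds .
\]
Theorem \ref{girsanov}(i) says that for every Borel $G\ge0$ on $\Omega_0$,
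\begin{equation}\label{shift}
\bbE\big[G(B+u)\,e^{-A(u)}\big]=\bbE\,G .
\end{equation}

\subsubsection*{Making the integrand constant}

\begin{lemma}\label{flat}
Let $G\ge0$ be Borel with $0<\bbE\,G<\infty$. There are simple drifts $u_n$ such that $G(B+u_n)\,e^{-A(u_n)}\to\bbE\,G$ almost surely.
\end{lemma}

\begin{proof}
We may assume $\bbE\,G=1$. For a simple drift $v$ with coefficients $a_k$, put
\[
\rho_v(\omega):=\exp\Big(\int_0^1\dot v_s(\omega)\cdot d\omega_s-\frac12\int_0^1\|\dot v_s(\omega)\|^2ds\Big).
\]
The equation $u=v(B+u)$ is solved by a simple drift $u$, one interval at a time: on $(s_k,s_{k+1}]$ it reads $\dot u=a_k(B+u)$, and the right-hand side involves $u$ only on $[0,s_k]$. For this $u$,
\[
\rho_v(B+u)=\exp\Big(\int_0^1\dot u_s\cdot(dB_s+\dot u_s\,ds)-\frac12\int_0^1\|\dot u_s\|^2ds\Big)=e^{A(u)} .
\]
Applying \eqref{shift} to $\rho_v$ and to $|G-\rho_v|$, we obtain
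\[
\bbE\,\rho_v=1,\qquad \bbE\,\big|G(B+u)\,e^{-A(u)}-1\big|=\bbE\,|G-\rho_v| .
\]
An $L^1$-convergent sequence has an almost surely convergent subsequence. So it is enough to show that $G$ lies in the $L^1$-closure of the functions $\rho_v$. For this we may assume $G>0$, since $(1-\varepsilon)G+\varepsilon\to G$ in $L^1$. Theorems \ref{repr} and \ref{approx} then give simple drifts $v_n$ with $\rho_{v_n}\to G$ in probability. As $\rho_{v_n}$ and $G$ have the same mean,
\[
\bbE\,|G-\rho_{v_n}|=2\,\bbE\,(G-\rho_{v_n})^+\longrightarrow0
\]
by dominated convergence.
\end{proof}

\subsubsection*{Convexity in the drift}
For a simple drift $u$ define
\[
Y(u):=\xi_t(B+u),\qquad S(u):=A(u)+\int_0^1\scrU\big(s,\xi_s(B+u)\big)\,ds+\log Z .
\]
Let $g\ge0$ be Borel on $\RD$, and take $G=Z^{-1}g(\xi_t)\exp(-\int_0^1\scrU(s,\xi_s)ds)$. Then $\bbE\,G=\mu(g)$ by \eqref{bridge}, and \eqref{shift} becomes
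\begin{equation}\label{mean}
\bbE\big[g(Y(u))\,e^{-S(u)}\big]=\mu(g)\qquad\text{for every simple drift } u .
\end{equation}

\begin{lemma}\label{convex}
Let $u,v$ be simple drifts, $0<\theta<1$ and $w=\theta u+(1-\theta)v$. For every Brownian path, $Y(w)=\theta Y(u)+(1-\theta)Y(v)$ and
\[
\theta S(u)+(1-\theta)S(v)-S(w)\ge\frac{\theta(1-\theta)}2\,\gamma\,\|Y(u)-Y(v)\|^2 .
\]
\end{lemma}

\begin{proof}
The first claim holds because $\xi$ is affine. Let $h:=\xi(B+u)-\xi(B+v)$, so that $h_0=h_1=0$ and $h_t=Y(u)-Y(v)$. The stochastic integrals are linear in the drift and cancel. By \eqref{hyp},
\[
\theta S(u)+(1-\theta)S(v)-S(w)\ge\frac{\theta(1-\theta)}2\int_0^1\big(\|\dot u_s-\dot v_s\|^2+\alpha^2\|h_s\|^2\big)\,ds .
\]
Now $\dot h$ is $\dot u-\dot v$ minus its average over $[0,1]$, so $\int_0^1\|\dot h\|^2\le\int_0^1\|\dot u-\dot v\|^2$. It remains to show that
\begin{equation}\label{energy}
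\gamma\|h_t\|^2\le\int_0^1\big(\|\dot h_s\|^2+\alpha^2\|h_s\|^2\big)\,ds .
\end{equation}
Let
\[
\varphi_s:=\frac{\sinh(\alpha s)}{\sinh(\alpha t)}\quad(s\le t),\qquad
\varphi_s:=\frac{\sinh(\alpha(1-s))}{\sinh(\alpha(1-t))}\quad(s\ge t).
\]
Then $\ddot\varphi=\alpha^2\varphi$ away from $t$, and $\dot\varphi_{t-}-\dot\varphi_{t+}=\gamma$. Integrating by parts on $[0,t]$ and on $[t,1]$ gives
\[
\int_0^1(\dot\varphi_s\dot h_s+\alpha^2\varphi_sh_s)\,ds=\gamma h_t,\qquad
\int_0^1(\dot\varphi_s^2+\alpha^2\varphi_s^2)\,ds=\gamma ,
\]
and \eqref{energy} follows from the Cauchy--Schwarz inequality.
\end{proof}

Together, the two lemmas give an inequality of Pr\'ekopa--Leindler type for $\mu$.

\begin{lemma}\label{three}
Let $0<\theta<1$, and let $g_0,g_1,g\ge0$ be Borel functions on $\RD$ with $\mu(g_0),\mu(g_1)\in(0,\infty)$. Suppose that for all $z,z'\in\RD$,
\[
g_1(z)^\theta g_0(z')^{1-\theta}\le g\big(\theta z+(1-\theta)z'\big)\exp\Big(\frac{\theta(1-\theta)}2\,\gamma\,\|z-z'\|^2\Big).
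\]
Then $\mu(g_1)^\theta\mu(g_0)^{1-\theta}\le\mu(g)$.
\end{lemma}

\begin{proof}
For $u,v,w$ as in Lemma \ref{convex}, that lemma and the hypothesis give
\[
\big(g_1(Y(u))\,e^{-S(u)}\big)^\theta\,\big(g_0(Y(v))\,e^{-S(v)}\big)^{1-\theta}\le g(Y(w))\,e^{-S(w)} .
\]
By \eqref{mean}, the right-hand side has mean $\mu(g)$ whatever $u$ and $v$ are. By Lemma \ref{flat}, there are sequences $u_n$ and $v_n$ along which the left-hand side tends almost surely to $\mu(g_1)^\theta\mu(g_0)^{1-\theta}$. Fatou's lemma concludes the proof.
\end{proof}

\subsubsection*{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\mu(f)=0$. Let $\lambda=\gamma R$ and $0<\theta<1$. Since
\[
\lambda\big(f(z)-f(z')\big)\le\lambda\|z-z'\|\le\frac{\lambda^2}{2\gamma}+\frac\gamma2\|z-z'\|^2,
\]
Lemma \ref{three} applies to $g_1=e^{(1-\theta)\lambda f}$, $g_0=e^{-\theta\lambda f}$ and the constant $g=e^{\theta(1-\theta)\lambda^2/(2\gamma)}$. Jensen's inequality gives $\mu(g_0)\ge1$, and therefore $\mu(g_1)\le e^{(1-\theta)\lambda^2/(2\gamma)}$. By Markov's inequality,
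\[
\mu(f\ge R)\le e^{-(1-\theta)\lambda R}\mu(g_1)\le e^{-(1-\theta)\gamma R^2/2}.
\]
Letting $\theta\downarrow0$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{logconc}]
By \eqref{bridge}, $p(z)$ is a Gaussian density multiplied by
\[
Z^{-1}\,\bbE_{\bbW^{xy}}\Big[\exp\Big(-\int_0^1\scrU(s,X_s)\,ds\Big)\,\Big|\,X_t=z\Big].
\]
The conditioned path is the broken line through $(0,x)$, $(t,z)$, $(1,y)$ plus a process whose law does not depend on $z$. So $p$ is positive, and it is continuous by dominated convergence.

Let $a\ne b$, $c=\theta a+(1-\theta)b$ and $0<2\varepsilon<\|a-b\|$. Denote by $D_a,D_b,D_c$ the balls of radius $\varepsilon$ around these points. Lemma \ref{three} applies to
\[
g_1=\mathbf 1_{D_a},\qquad g_0=\mathbf 1_{D_b},\qquad g=e^{-\theta(1-\theta)\gamma(\|a-b\|-2\varepsilon)^2/2}\,\mathbf 1_{D_c}.
\]
Dividing by the volume of a ball and letting $\varepsilon\downarrow0$, we get
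\[
p(a)^\theta p(b)^{1-\theta}\le e^{-\theta(1-\theta)\gamma\|a-b\|^2/2}\,p(c),
\]
which is the asserted concavity.
\end{proof}

\appendix
\section{Facts from It\^o calculus}

Apart from It\^o's formula, these are the results of stochastic calculus used above. None of them involves convexity.

\begin{theorem}[Girsanov]\label{girsanov}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\dot u$ be bounded and progressively measurable, and let $u=\int_0^\cdot\dot u_s\,ds$. Then $\exp(-\int_0^1\dot u_s\cdot dB_s-\frac12\int_0^1\|\dot u_s\|^2ds)$ is the density of a probability measure under which $B+u$ is a Brownian motion.
\item[(ii)] If $U$ is smooth and the solution of \eqref{sde} does not explode, then
\[
\frac{d\bbP^x}{d\bbW^x}=\exp\Big(-\int_0^1\nabla U(s,X_s)\cdot dX_s-\frac12\int_0^1\|\nabla U(s,X_s)\|^2ds\Big).
\]
\end{enumerate}
\end{theorem}

See \cite[Sec.~3.5]{KS} for (i) and \cite[Ch.~7]{LS} for (ii).

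\begin{theorem}[It\^o representation]\label{repr}
Let $G>0$ be Borel on $\Omega_0$ with $\bbE\,G=1$. There is a progressively measurable process $b$ with $\int_0^1\|b_s\|^2ds<\infty$ almost surely, such that
\[
G=\exp\Big(\int_0^1b_s\cdot dB_s-\frac12\int_0^1\|b_s\|^2ds\Big)\qquad\text{almost surely.}
\]
\end{theorem}

Indeed, the martingale $M_s=\bbE[G\,|\,B_r,\ r\le s]$ can be written as $1+\int_0^sH_r\cdot dB_r$ by \cite[Sec.~V.3]{RY}. It never vanishes, because $M_1>0$. Take $b=H/M$ and apply It\^o's formula to $\log M$.

\begin{theorem}[Construction of the It\^o integral]\label{approx}
Let $b$ be progressively measurable with $\int_0^1\|b_s\|^2ds<\infty$ almost surely. There are simple drifts $v_n$ such that $\int_0^1\|\dot v_n-b\|^2ds\to0$ and $\int_0^1\dot v_n\cdot dB\to\int_0^1b\cdot dB$ in probability.
\end{theorem}

See \cite[Sec.~3.2]{KS}. The coefficients of the step processes there are measurable for the completed filtration. After a change on a null set they are Borel functions of the past of the path.

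\end{document}
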